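\documentclass{amsart}

\usepackage{amssymb,amsthm}

\def\EE{\mathbb{E}}
\def\VV{\mathbb{V}}
\def\Vo{\mathbb{V}^{\circ}}
\def\Pt{\mathrm{Pt}}
\def\Sg{\Sigma_{\mathrm{gp}}}

\theoremstyle{plain}
\newtheorem{dfn}[subsection]{Definition}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lma}[subsection]{Lemma}
\newtheorem{prp}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}

\theoremstyle{remark}
\newtheorem{exm}[subsection]{Example}

\begin{document}

\title{Partial Mal'tsevness and Taylor categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly in which varieties several fundamental properties of Mal'tsev categories survive. Internal category structures on reflexive graphs are unique if and only if the variety has a Taylor term. All graph morphisms between internal categories are functors if and only if it satisfies a non-trivial congruence identity. It is $\Sigma$-Mal'tsev for the class of split epimorphisms underlying internal groups if and only if it has centralizers, and if and only if it has a difference term. The first two classes are also characterized by conditions which make sense, and have the same consequences, in any finitely complete category.
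\end{abstract}

\maketitle

\section*{Introduction}

In a Mal'tsev category \cite{CLP}, \cite{CPP}, the basic internal structures turn into properties. A reflexive graph has at most one composition, this composition is associative, and every morphism of graphs preserves it. A pair of equivalence relations has at most one connector \cite{BG1}, which is why one can say that two relations centralize each other without saying how.

Much work has gone into carrying these facts beyond the Mal'tsev context. One line of research weakens the hypothesis on the category. It has reached the congruence modular varieties \cite{JP}, the Gumm categories \cite{BG2} and the weakly Mal'tsev categories \cite{MF}; see \cite{Bcr} for a general discussion of such uniqueness phenomena. Another line is due to Bourn \cite{B}, who imposes the Mal'tsev axiom only on a class $\Sigma$ of split epimorphisms. Relative to $\Sigma$, he recovers the theory of internal categories, of centralization, of base-change along split epimorphisms and of centralizers. Both lines give sufficient conditions, and in the second one the class $\Sigma$ has to be supplied with each example.

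Our purpose is to find the necessary and sufficient conditions. They turn out to be three of the main dividing lines of universal algebra. For any variety $\VV$, we prove the following.

\smallskip
\noindent\textbf{1)} \emph{Internal category structures in $\VV$ are unique if and only if $\VV$ has a Taylor term}, that is, satisfies some non-trivial idempotent Mal'tsev condition. This is also equivalent to the uniqueness of connectors, and to the automatic associativity of compositions (Theorem \ref{main1}).

\noindent\textbf{2)} \emph{Internal categories form a full subcategory of the reflexive graphs in $\VV$ if and only if the congruence lattices of $\VV$ satisfy some non-trivial lattice identity} (Theorem \ref{main2}). Thus any lattice identity does here the work of the modular law, and nothing less does.

\noindent\textbf{3)} Let $\Sg$ be the class of split epimorphisms which underlie an internal group. \emph{The variety $\VV$ is $\Sg$-Mal'tsev if and only if it has a difference term} (Theorem \ref{main3}). This is also the exact condition for the existence of centralizers (Theorem \ref{main4}), and for the description of connectors by the commutator (Theorem \ref{main5}).
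\smallskip

The first two results come from one binary relation between generalized elements, defined by finite limits alone. Asking it to be antisymmetric, or discrete, gives the notions of \emph{Taylor category} and of \emph{Hobby--McKenzie category} (Definition \ref{taylor}). They are to the corresponding varieties what Mal'tsev categories are to Mal'tsev varieties, and they include the Gumm and the weakly Mal'tsev categories. Uniqueness, associativity and functoriality are proved at that level of generality. The converses, and the third result, are proved for varieties only.

The closest antecedent is Taylor's theorem \cite{T} that the varieties now named after him are those which force homotopy groups to be commutative. The equivalence of conditions 1) and 8) in Theorem \ref{main1} is essentially his. The link between congruence identities and compatible semilattice operations is due to Kearnes and Kiss \cite{KK}, and our binary relation is a categorical relative of their rectangulation. Difference terms were characterized through the term condition commutator by Kearnes \cite{K1} and Lipparini \cite{L}. For Taylor varieties, Kearnes \cite{K2} relates them to the existence of annihilators for that commutator, a result to be compared with Theorem \ref{main4}. Theorems \ref{main3} and \ref{main4} characterize them with no commutator and no standing hypothesis. We use four published theorems, from \cite{T}, \cite{KK}, \cite{KS} and \cite{KSW}; each is stated where it is needed.\\

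\noindent The plan is as follows.\\
Section 1 introduces Taylor and Hobby--McKenzie categories. Section 2 studies their internal categories and Section 3 their connectors. Section 4 identifies the varieties among them and proves the converses. Section 5 is concerned with the class $\Sg$, and Section 6 with centralizers and with the commutator.

\section{Taylor categories}

All categories are finitely complete, and split epimorphisms come with a chosen section. We write $\Pt_Y\EE$ for the category of split epimorphisms with codomain $Y$, and $R[f]$ for the kernel relation of $f$.

Let $a,b:1\to A$ be global elements. We write $a\succeq b$ when there are a morphism $\phi:U\times W\to A$ and global elements $u_0,u_1$ of $U$ and $w_0,w_1$ of $W$ such that
$$
\begin{pmatrix}\phi(u_0,w_0)&\phi(u_0,w_1)\\ \phi(u_1,w_0)&\phi(u_1,w_1)\end{pmatrix}
=\begin{pmatrix}a&b\\ b&b\end{pmatrix}.
$$
After renaming the $u_i$ and the $w_j$, the entry $a$ may be put in any corner. Among sets this relation always holds. Among meet semilattices it is the order $a\geq b$.

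\begin{dfn}\label{taylor}
We call $\EE$ a Taylor category when, in every slice $\EE/Z$, the relations $a\succeq b$ and $b\succeq a$ together imply $a=b$. We call it a Hobby--McKenzie category when, in every slice, $a\succeq b$ already implies $a=b$.
\end{dfn}

Generalized elements with domain $Z$ become global elements after base-change to $\EE/Z$, and both notions are stable under slicing. So, in order to prove an equation about an internal structure, we may always assume that its variables are global elements.

\subsection{Examples}\label{examples}
\textbf{1)} A category is \emph{weakly Mal'tsev} \cite{MF} when, for any two split epimorphisms $U\rightleftarrows Z$ and $W\rightleftarrows Z$, the two \emph{axes} $U\to U\times_ZW\leftarrow W$ induced by the sections are jointly epic. Mal'tsev categories are of this kind. \emph{Every weakly Mal'tsev category is Hobby--McKenzie.}
\proof
Let $\phi$ witness $a\succeq b$. Replace $U$ by its subobject $\{u\mid\phi(u,w_1)=b\}$ and $W$ by $\{w\mid\phi(u_1,w)=b\}$; these still contain the $u_i$ and the $w_j$. Now $\phi$ is constantly $b$ on the two axes through $(u_1,w_1)$. So it is constant, and $a=b$.
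\endproof

\noindent\textbf{2)} Every Gumm category is Hobby--McKenzie: apply the Shifting Lemma on $U\times W$ to $R[\phi]$ and to the kernel relations of the two projections.

\smallskip
\noindent\textbf{3)} Both notions are reflected by faithful functors which preserve pullbacks. So they pass from a variety to its quasivarieties and to its topological models.

\smallskip
On some objects the two conditions of Definition \ref{taylor} agree.

\begin{lma}\label{flip}
In a Taylor category, let $A$ carry a Mal'tsev operation, that is, a morphism $p:A^3\to A$ with $p(x,x,y)=y=p(y,x,x)$. Then $a\succeq b$ in $A$ implies $a=b$.
\end{lma}
\proof
The endomorphism $v\mapsto p(a,v,b)$ exchanges $a$ and $b$. Composing it with a witness of $a\succeq b$ gives a witness of $b\succeq a$.
\endproof

\section{Internal categories}

A \emph{composition} on a reflexive graph is a morphism which assigns an arrow $gf:x\to z$ to each pair of arrows $f:x\to y$, $g:y\to z$, and for which the identity arrows are units. Associativity is not required. A reflexive graph with a composition is a \emph{multiplicative graph}.

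The next observation holds in any finitely complete category, and the whole section depends on it.

\begin{lma}\label{lax}
Let $F:C\to D$ be a morphism of reflexive graphs between multiplicative graphs, and let $f:x\to y$, $g:y\to z$ be global arrows of $C$. Then
$$F(gf)\succeq F(g)F(f)$$
in the object $D(Fx,Fz)$ of arrows from $Fx$ to $Fz$.
\end{lma}
\proof
Let $U$ be the object of paths $x\stackrel{f_1}{\to}\bullet\stackrel{f_2}{\to}y$ in $C$, and $W$ the object of paths $y\stackrel{g_1}{\to}\bullet\stackrel{g_2}{\to}z$. Define
$$\phi\bigl((f_1,f_2),(g_1,g_2)\bigr)=F(g_2)\bigl(F(g_1f_2)\,F(f_1)\bigr),$$
and take $u_0=(1_x,f)$, $u_1=(f,1_y)$, $w_0=(g,1_z)$, $w_1=(1_y,g)$. Since $F$ preserves identities, $\phi(u_0,w_0)=F(gf)$, while the three other values are $F(g)F(f)$.
\endproof

\begin{thm}\label{cat}
Let $\EE$ be a Taylor category. Then:\\
1) a reflexive graph has at most one composition, and this composition is associative;\\
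2) a morphism of reflexive graphs from an internal category to an internal groupoid is a functor;\\
3) if $\EE$ is Hobby--McKenzie, a morphism of reflexive graphs between any two internal categories is a functor.
\end{thm}
\proof
Given two compositions on the same graph, apply Lemma \ref{lax} to the identity morphism in both directions. This proves uniqueness. The same lemma gives 3) at once. It also gives 2), by Lemma \ref{flip}, because in a groupoid $D(Fx,Fz)$ has the Mal'tsev operation $(h,h',h'')\mapsto hh'^{-1}h''$.

For associativity, take $v\stackrel{f}{\to}x\stackrel{g}{\to}y\stackrel{k}{\to}z$ and put $a=(kg)f$, $b=k(gf)$. Let $U$ be the object of paths $(f_1,f_2)$ from $v$ to $x$, and $W$ that of paths $(k_1,k_2)$ from $y$ to $z$. Set $u_0=(1_v,f)$, $u_1=(f,1_x)$, $w_0=(k,1_z)$, $w_1=(1_y,k)$. The two morphisms on $U\times W$ given by
$$\bigl(k_2((k_1g)f_2)\bigr)f_1\qquad\text{and}\qquad k_2\bigl((k_1(gf_2))f_1\bigr)$$
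have the matrices of values
$$\begin{pmatrix}a&b\\ a&a\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}b&b\\ a&b\end{pmatrix}.$$
Hence $b\succeq a$ and $a\succeq b$, so that $a=b$.
\endproof

\begin{cor}\label{commut}
In a Taylor category, an object of $\Pt_Y\EE$ has at most one monoid structure, and this structure is commutative.
\end{cor}
\proof
A monoid structure and its opposite are compositions on the reflexive graph whose domain and codomain maps are both the given split epimorphism.
\endproof

\section{Centralization of equivalence relations}

Let $R$ and $S$ be equivalence relations on $X$, and let $R\times_XS$ be the object of triples $xRySz$. A \emph{preconnector} on $(R,S)$ is a morphism $p:R\times_XS\to X$ such that
$$p(x,y,y)=x,\qquad p(y,y,z)=z,\qquad x\,S\,p(x,y,z)\,R\,z.$$
It is a \emph{connector} \cite{BG1}, or a centralization data in the language of \cite{B}, when moreover
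$$p(p(x,y,z),z,t)=p(x,y,t),\qquad p(x,y,p(y,z,t))=p(x,z,t)$$
for $xRySzSt$ and for $xRyRzSt$ respectively.

\begin{thm}\label{conn}
Let $\EE$ be a Taylor category.\\
1) Let $p$ and $p'$ be preconnectors on $(X,R,S)$ and $(X',R',S')$. Any $F:X\to X'$ which maps $R$ into $R'$ and $S$ into $S'$ satisfies $Fp(x,y,z)=p'(Fx,Fy,Fz)$. In particular a pair $(R,S)$ has at most one preconnector.\\
2) Every preconnector is a connector.
\end{thm}
\proof
Fix global elements $xRySz$. Let $U$ be the $R$-class of $y$ and $W$ its $S$-class. We use the elements $x,y$ of $U$ and $z,y$ of $W$.

1) For $u\in U$ and $w\in W$, put
$$\phi(u,w)=p'\bigl(p'(Fx,Fu,Fp(u,y,w)),\,Fw,\,Fz\bigr).$$
The relations $u\,S\,p(u,y,w)\,R\,w$ show that this is defined, and that it lies in the object $A=\{v\mid Fx\,S'\,v\,R'\,Fz\}$. We have $\phi(x,z)=Fp(x,y,z)$, whereas $\phi(x,y)$, $\phi(y,z)$ and $\phi(y,y)$ all equal $p'(Fx,Fy,Fz)$. As $p'$ restricts to a Mal'tsev operation on $A$, Lemma \ref{flip} applies.

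2) Let $zSt$, and put
$$\psi(u,w)=p\bigl(x,u,p(p(u,y,w),w,t)\bigr).$$
Its values lie in $\{v\mid xSvRt\}$, on which $p$ is a Mal'tsev operation. We have $\psi(x,z)=p(p(x,y,z),z,t)$, and the three other values are $p(x,y,t)$. Lemma \ref{flip} gives the first associativity law. The second is the first one for the preconnector $(z,y,x)\mapsto p(x,y,z)$ on $(S,R)$.
\endproof

\section{The varietal context}

From here on $\VV$ is a finitary one-sorted variety. A term $t$ is \emph{idempotent} when $t(z,\dots,z)=z$ holds in $\VV$. Let $\Vo$ be the variety whose operations are the idempotent terms of $\VV$, subject to all the identities which they satisfy in $\VV$. For any homomorphism $X\to Y$ and any $y\in Y$, the fibre $X_y$ is an algebra of $\Vo$, and the functor $X\mapsto X_y$ preserves finite limits.

Given an $n$-ary term $t$ and $I\subset\{1,\dots,n\}$, let $t_I(x,y)$ be obtained by putting $x$ in the places of $I$ and $y$ elsewhere. An idempotent $t$ is a \emph{Taylor term} when, for each place $i$, there is an identity $t_I=t_J$ with $i\in I$ and $i\notin J$. We shall use two classical results.

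\smallskip
\noindent\textbf{(T)} \emph{$\VV$ has no Taylor term if and only if $\Vo$ contains a two-element algebra whose operations are all projections} \cite{T}. The same projections then make every set an algebra of $\Vo$, and every group a group in $\Vo$.

\smallskip
\noindent\textbf{(KK)} \emph{$\VV$ satisfies a non-trivial congruence identity if and only if it satisfies an idempotent Mal'tsev condition which fails in semilattices} \cite{KK}. By compactness, the latter means that $\Vo$ contains no algebra on $\{0,1\}$ whose operations are all meets of variables.

\subsection{From terms to the categorical conditions}

The relation $\succeq$ always produces a semilattice.

\begin{lma}\label{semil}
Suppose $a\succeq b$ in $\Vo$, and let $B$ be the subalgebra generated by $a$ and $b$. There is a homomorphism $\wedge:B\times B\to B$ which makes $B$ a semilattice with top $a$ and bottom $b$, and such that $t_I(a,b)\wedge t_J(a,b)=t_{I\cap J}(a,b)$ for every idempotent term $t$.
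\end{lma}
\proof
Let $\phi$ be a witness. For idempotent binary terms $p$ and $q$, put
$$\langle p,q\rangle=\phi\bigl(p(u_0,u_1),q(w_0,w_1)\bigr).$$
By idempotency, $\phi$ is a homomorphism in each variable separately. Hence
$$\langle p,q\rangle=p(q(a,b),b)=q(p(a,b),b).$$
So $\langle p,q\rangle$ lies in $B$ and depends only on $p(a,b)$ and $q(a,b)$. We call it $p(a,b)\wedge q(a,b)$. This operation is commutative, and it is a homomorphism because $\phi$ is one. The formula $p(a,b)\wedge v=p(v,b)$ shows that it is associative, with unit $a$ and zero $b$. Finally, $\langle t_I,t_J\rangle$ is the value of $t$ on a list of entries $\phi(u_i,w_j)$, and this list has $a$ at the places of $I\cap J$ and $b$ elsewhere. This is the last assertion. Taking $I=J$ shows that $\wedge$ is idempotent.
\endproof

\begin{prp}\label{terms}
If $\VV$ has a Taylor term, then $\succeq$ is antisymmetric in $\Vo$, and $\VV$ is a Taylor category. If $\VV$ satisfies a non-trivial congruence identity, then $\succeq$ is the equality in $\Vo$, and $\VV$ is a Hobby--McKenzie category.
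\end{prp}
\proof
A relation $a\succeq b$ in $\VV/Z$ gives $a(z)\succeq b(z)$ in each fibre. So it suffices to prove the assertions about $\Vo$.

Let $t$ be an $n$-ary Taylor term, and suppose $a\succeq b\succeq a$. Write $t_I$ for $t_I(a,b)$. Lemma \ref{semil}, applied to $b\succeq a$, gives a second semilattice operation $\vee$ on $B$, with $t_I\vee t_J=t_{I\cup J}$. For each $i$ choose $I\ni i$ and $J\not\ni i$ with $t_I=t_J$. Then
$$t_{\{i\}}=t_{\{i\}}\wedge t_I=t_{\{i\}}\wedge t_J=t_\emptyset=b,$$
and therefore $a=t_{\{1\}}\vee\dots\vee t_{\{n\}}=b$.

Now suppose $a\succeq b$ and $a\neq b$. Let $\Phi$ be a filter of $(B,\wedge)$ which is maximal among those omitting $b$. For an idempotent term $t$, put $\alpha_i(v)=t(a,\dots,v,\dots,a)$, with $v$ in place $i$. Since $t$ commutes with $\wedge$, each $\alpha_i$ preserves $\wedge$, and $t(v_1,\dots,v_n)=\bigwedge_i\alpha_i(v_i)$. In particular $v\leq\alpha_i(v)$, so $v\in\Phi$ implies $\alpha_i(v)\in\Phi$.

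If $v\notin\Phi$, maximality gives $c\in\Phi$ with $c\wedge v=b$. Then $\alpha_i(c)\wedge\alpha_i(v)=\alpha_i(b)$, so that $\alpha_i(v)\in\Phi$ if and only if $\alpha_i(b)\in\Phi$. Thus the characteristic function $\chi:B\to\{0,1\}$ of $\Phi$ satisfies
$$\chi\bigl(t(v_1,\dots,v_n)\bigr)=\bigwedge\{\chi(v_i)\mid\alpha_i(b)\notin\Phi\}.$$
It exhibits a two-element quotient of $B$ whose operations are meets of variables. By (KK), $\VV$ satisfies no non-trivial congruence identity.
\endproof

\subsection{Monoids in the fibres}

For the converses we need internal structures in $\VV$, whereas (T) and (KK) only provide them in $\Vo$. The following construction bridges the gap. The idea of decomposing free algebras over the free algebra on one generator goes back to \cite{T}; see also \cite{BGMZ}. We write $F(X)$ for the free algebra of $\VV$ on $X$.

\begin{prp}\label{ext}
Let $Y=F(z)$. Every monoid $M$ in $\Vo$ is the fibre over $z$ of a monoid $\widehat M$ in $\Pt_Y\VV$, with the following properties:\\
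1) each fibre $\widehat M_u$ is a submonoid of a power of $M$, and is a group when $M$ is one;\\
2) the monoid $\widehat M_u$ is generated by the elements $Q(e,m)$, where $e$ is the unit of $M$, $m\in M$, and $Q$ is a binary term with $Q(z,z)=u$.
\end{prp}
\proof
Map $F(M)$ to $Y$ by sending every generator to $z$. The fibre over $z$ is the free algebra of $\Vo$ on the set $M$, so there is an evaluation $\varepsilon:F(M)_z\to M$. For $u\in Y$, let $H_u$ be the set of binary terms $\pi(x,v)$ such that $\pi(z,u)=z$. Each $P\in F(M)_u$ defines a function
$$\widehat P:H_u\to M,\qquad \widehat P(\pi)=\varepsilon\bigl(\pi(e,P)\bigr).$$
If $P=P(m_1,\dots,m_k)$, then $\widehat P(\pi)$ is the value in $M$ of the idempotent term $\pi(x,P(y_1,\dots,y_k))$ at $(e,m_1,\dots,m_k)$. Idempotent terms act on $M$ as monoid homomorphisms. So, for a fixed term $P$,
\begin{equation}\label{mult}
(m_1,\dots,m_k)\mapsto\widehat P\quad\text{is a monoid homomorphism } M^k\to M^{H_u}.
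\end{equation}
Let $\widehat M_u$ be the submonoid of $M^{H_u}$ generated by the $\widehat P$, and let $\widehat M$ be the disjoint union of the $\widehat M_u$. Notice that the unit of $\widehat M_u$ is itself of the form $\widehat P$, with $P=u(e)$. Hence a finite product of fibres is generated, as a monoid, by tuples $(\widehat P_1,\dots,\widehat P_n)$.

Let $\omega$ be an $n$-ary basic operation, let $u=\omega(u_1,\dots,u_n)$ in $Y$, and let $\pi\in H_u$. Define $\pi_i\in H_{u_i}$ by
$$\pi_i(x,v)=\pi\bigl(x,\omega(u_1(x),\dots,v,\dots,u_n(x))\bigr).$$
Take $P_i\in F(M)_{u_i}$, and write these terms in disjoint blocks of variables. The idempotent term $\pi(x,\omega(P_1,\dots,P_n))$ acts on $M$ as a monoid homomorphism. The tuple at which we evaluate it is a product of $n$ commuting tuples, the $i$-th of which equals $e$ outside the $i$-th block. Therefore the elements $\widehat P_i(\pi_i)$ commute pairwise, and
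\begin{equation}\label{hat}
\widehat P(\pi)=\widehat P_1(\pi_1)\cdots\widehat P_n(\pi_n)\qquad\text{for } P=\omega(P_1,\dots,P_n).
\end{equation}
For $a_i\in\widehat M_{u_i}$ we now define $\omega(a_1,\dots,a_n)(\pi)=a_1(\pi_1)\cdots a_n(\pi_n)$. By the commutation just noted, this is a monoid homomorphism on $\prod_i\widehat M_{u_i}$. By (\ref{hat}), it takes its values in $\widehat M_u$, and $P\mapsto\widehat P$ preserves $\omega$.

Every term thus acts on products of fibres by monoid homomorphisms. The two sides of an identity of $\VV$ agree on the tuples $(\widehat P_1,\dots,\widehat P_n)$, hence everywhere. So $\widehat M$ belongs to $\VV$ and is a monoid in $\Pt_Y\VV$.

For $u=z$, the terms $\pi\in H_z$ are idempotent and $\widehat P(\pi)=\pi(e,\varepsilon P)$. Consequently $\widehat P=\widehat{\varepsilon P}$. The monoid homomorphism $m\mapsto\widehat m$ is then onto $\widehat M_z$ and preserves the idempotent terms. It is injective, as we see by taking $\pi(x,v)=v$. This identifies $\widehat M_z$ with $M$. Properties 1) and 2) follow from (\ref{mult}).
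\endproof

\subsection{The two characterizations}

We can now close both circles of implications.

\begin{thm}\label{main1}
For a variety $\VV$, the following are equivalent:\\
1) $\VV$ has a Taylor term;\\
2) $\VV$ is a Taylor category;\\
3) a reflexive graph has at most one structure of internal category;\\
4) a reflexive graph has at most one structure of internal groupoid;\\
5) every morphism of reflexive graphs between internal groupoids is a functor;\\
6) every multiplicative graph is an internal category;\\
7) a pair of congruences has at most one connector;\\
8) every group in a fibre $\Pt_Y\VV$ is abelian.
\end{thm}
\proof
Proposition \ref{terms} gives 1) $\Rightarrow$ 2). Theorems \ref{cat} and \ref{conn} and Corollary \ref{commut} show that 2) implies each of 3)--8).

Suppose that 1) fails. By (T), the free group $M$ on three generators is a group in $\Vo$. Then $\widehat M$ is a non-abelian group in $\Pt_Y\VV$, so 8) fails. Its multiplication and the opposite one contradict 3), 4) and 5). The operations $ab^{-1}c$ and $cb^{-1}a$ are distinct connectors on $(R,R)$, where $R$ is the kernel relation of $\widehat M\to Y$, so 7) fails. Finally $a*b=a^2ba^{-1}$ is a composition on $\widehat M$. On the generators of $M$ it gives the distinct reduced words
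$$(a*b)*c=a^2baba^{-1}cab^{-1}a^{-2},\qquad a*(b*c)=a^2b^2cb^{-1}a^{-1},$$
so 6) fails as well.
\endproof

\begin{thm}\label{main2}
For a variety $\VV$, the following are equivalent:\\
1) $\VV$ satisfies a non-trivial congruence identity;\\
2) $\VV$ is a Hobby--McKenzie category;\\
3) every morphism of reflexive graphs between internal categories is a functor;\\
4) every monoid in a fibre $\Pt_Y\VV$ is a group.
\end{thm}
\proof
We have 1) $\Rightarrow$ 2) $\Rightarrow$ 3) by Proposition \ref{terms} and Theorem \ref{cat}.

Assume 1), and let $M$ be a fibre of a monoid in $\Pt_Y\VV$. It is a monoid in $\Vo$, commutative by Corollary \ref{commut}. The reflection of commutative monoids into semilattices with unit preserves finite products, since these are coproducts on both sides. So the reflection $L$ of $M$ is a semilattice in $\Vo$. Its multiplication witnesses $e\succeq l$ for every $l\in L$, and $L$ is trivial by Proposition \ref{terms}. The characteristic function of the invertible elements of $M$ factors through $L$. Hence $M$ is a group. Fibrewise inversion commutes with the operations, because these are fibrewise monoid homomorphisms. This proves 4).

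Suppose that 1) fails. By (KK), $M=(\{0,1\},\wedge,1)$ is a monoid in $\Vo$. The fibres of $\widehat M$ are semilattices with unit, and 4) fails. Let $C$ be the kernel relation of $\widehat M\to Y$, seen as an internal category. Let $D$ have the same objects, an arrow $a\to b$ being a triple $(a,b,k)$ in one fibre with $k\leq a\wedge b$. The identities of $D$ are the triples $(a,a,a)$, and arrows compose by taking the meet of their third components. Then $(a,b)\mapsto(a,b,a\wedge b)$ is a morphism of reflexive graphs $C\to D$. Over $z$, the images of $1\to0$ and $0\to1$ compose to $(1,1,0)$, which is not an identity. So 3) fails.
\endproof

By Example \ref{examples}.3, a variety inherits a Taylor term, or the existence of a non-trivial congruence identity, along \emph{any} faithful pullback-preserving functor into a variety which has one. The functor need not respect the underlying sets.

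\section{A canonical class of split epimorphisms}

We recall the terminology of \cite{B}. A class $\Sigma$ of split epimorphisms is \emph{fibrational} if it contains the isomorphisms and is closed under pullbacks. It is \emph{point-congruous} if it is also closed under finite limits in the category of all split epimorphisms. For a fibrational $\Sigma$, the category is \emph{$\Sigma$-Mal'tsev} if the axes $Y'\to Y'\times_YX\leftarrow X$ are jointly extremally epic whenever $Y'\rightleftarrows Y$ is a split epimorphism and $X\rightleftarrows Y$ lies in $\Sigma$. In a variety this means that the axes generate $Y'\times_YX$.

\begin{dfn}
The class $\Sg$ consists of the split epimorphisms $G\rightleftarrows Y$ which admit a group structure in $\Pt_Y\EE$.
\end{dfn}

This class is fibrational, and its definition involves no choice. In a Taylor category it is point-congruous. Indeed, by Theorem \ref{cat}, any diagram in $\Sg$ is a diagram of groups, so that its limit is a group.

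\subsection{Difference terms}

Given congruences $R$ and $S$, we write $[R,S]=0$ for the \emph{term condition}: for every term $t$ and all tuples $\bar a\,R\,\bar b$ and $\bar c\,S\,\bar d$,
$$t(\bar a,\bar c)=t(\bar a,\bar d)\quad\Longrightarrow\quad t(\bar b,\bar c)=t(\bar b,\bar d).$$
A congruence $R$ is \emph{abelian} when $[R,R]=0$, and an algebra is abelian when its largest congruence is. A \emph{weak difference term} is a ternary term $d$ which is a Mal'tsev operation on each class of each abelian congruence; it is necessarily idempotent. It is a \emph{difference term} when, in addition, $d(z,z,w)=w$ holds throughout $\VV$. We need the following theorem of Kearnes and Szendrei \cite[Corollary 4.5]{KS}.

\smallskip
\noindent\textbf{(KS)} \emph{In a variety with a Taylor term, every abelian algebra is quasi-affine: it embeds in a module in such a way that its operations are restrictions of module polynomials.}
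\smallskip

On an abelian group in $\Vo$, an idempotent term acts by $t(m_1,\dots,m_n)=\sum_i\lambda_{t,i}m_i$. The identities of $\Vo$ translate into ring relations between the coefficients $\lambda_{t,i}$. So the abelian groups in $\Vo$ are the modules over a ring $\Lambda$, generated by these coefficients. Each of them is also the first coefficient of a binary term, namely $t_{\{i\}}$.

\begin{lma}\label{weak}
An idempotent term $d$ is a weak difference term if and only if it acts as $d(y,z,w)=y-z+w$ on every $\Lambda$-module. In that case $\VV$ has a Taylor term.
\end{lma}
\proof
Let $M$ be a $\Lambda$-module. The terms act additively on the fibres of $\widehat M$, so the kernel relation of $\widehat M\to Y$ is abelian. A weak difference term is thus a Mal'tsev operation on the class $M$. Being additive, it equals $y-z+w$.

Conversely, let $d$ act in this way. As $y-z+w$ is not a projection on $\mathbb Z/2$, (T) shows that $\VV$, and hence $\Vo$, has a Taylor term. A class $B$ of an abelian congruence is an abelian algebra of $\Vo$. Embed it in a module by (KS), and translate so that $0\in B$. By idempotency the operations are now additive. The subgroup generated by $B$ is then closed under them and satisfies the identities of $B$. So it is a $\Lambda$-module, and $d$ is a Mal'tsev operation on $B$.
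\endproof

A term $r$ such that $r(z,z,w)=w$ in $\VV$ acts on modules by $r(y,z,w)=c(y-z)+w$, for some $c\in\Lambda$. Let $\mathfrak I$ be the set of the elements $c$ obtained in this way.

\begin{lma}\label{ideal}
The set $\mathfrak I$ is a right ideal, and $\VV$ has a difference term if and only if $1\in\mathfrak I$.
\end{lma}
\proof
Let $r,r'$ give $c,c'$, and let $b$ be an idempotent binary term with first coefficient $\lambda$. The terms
$$w,\qquad r(z,y,w),\qquad r'(y,z,r(y,z,w)),\qquad r(b(y,z),z,w)$$
all reduce to $w$ when $y=z$. They give $0$, $-c$, $c+c'$ and $c\lambda$. The second assertion is Lemma \ref{weak}.
\endproof

This ideal can be detected inside $\VV$. Let $Y=F(z)$ and $Y'=F(z,w)$, and let $g:Y'\to Y$ be the retraction of the inclusion which sends $w$ to $z$.

\begin{lma}\label{N}
For any $\Lambda$-module $M$ there are subgroups $N_c\subset\widehat M_{g(c)}$, for $c\in Y'$, such that:\\
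1) $N=\{(c,\nu)\mid\nu\in N_c\}$ is a subalgebra of $Y'\times_Y\widehat M$;\\
2) $N_u=\widehat M_u$ for every $u\in Y$;\\
3) $N_w\subset\mathfrak IM$.
\end{lma}
\proof
Write $0$ for the zero of $M$. Let $N_c$ be generated by the elements $P(0,0,\gamma)$, where $P$ is a ternary term, $u\in Y$, $\gamma\in\widehat M_u$ and $P(z,w,u)=c$. Taking for $P$ the third variable gives 2).

By additivity, it is enough to check 1) for an operation $\omega$ applied to pairs $(c_j,\nu_j)$ in which one $\nu_i$ is a generator $P(0,0,\gamma)$ and the others are zero. The second component of the result is then the generator $P'(0,0,\gamma)$, where
$$P'(z,w,v)=\omega\bigl(c_1(z,w),\dots,P(z,w,v),\dots,c_n(z,w)\bigr).$$

For 3), Proposition \ref{ext}.2 allows us to take $\gamma=Q(0,m)$ with $Q(z,z)=u$. The term $r(y,z,w)=P(z,w,Q(z,y))$ then satisfies $r(z,z,w)=w$, and $P(0,0,\gamma)=r(m,0,0)$ lies in $\mathfrak IM$.
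\endproof

\subsection{$\Sg$-Mal'tsev varieties}

Let $G$ be a group in $\Pt_Y\VV$, and let $A$ be an object of $\Pt_Y\VV$ with section $s$. A \emph{pointed action} is a homomorphism $G\times_YA\to A$ over $Y$ which is, in each fibre, a group action fixing $s(y)$.

\begin{thm}\label{main3}
For a variety $\VV$, the following are equivalent:\\
1) $\VV$ has a difference term;\\
2) $\VV$ is a $\Sg$-Mal'tsev category;\\
3) for every $G\rightleftarrows Y$ in $\Sg$, the base-change $\Pt_Y\VV\to\Pt_G\VV$ is fully faithful;\\
4) every pointed action is trivial.
\end{thm}
\proof
1) $\Rightarrow$ 2). Let $d$ be a difference term, $G$ a group in $\Pt_Y\VV$, and $A$ an object of $\Pt_Y\VV$ with section $s$. The fibres of $G$ are abelian by Lemma \ref{weak} and Theorem \ref{main1}. For $(a,\gamma)\in A\times_YG$ over $y$, we get
$$(a,\gamma)=d\bigl((s(y),\gamma),\,(s(y),0),\,(a,0)\bigr),$$
and the three arguments lie on the axes.

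2) $\Rightarrow$ 3). Base-change along a split epimorphism is faithful. A morphism between the base-changes of $A$ and $A'$ amounts to a map $\phi:G\times_YA\to A'$ over $Y$ such that $\phi(\gamma,s(y))=s'(y)$. It agrees on both axes with $(\gamma,a)\mapsto\phi(1,a)$. So the two maps are equal, which is fullness.

3) $\Rightarrow$ 4). A pointed action is such a map $\phi$, with $A'=A$. By fullness it does not depend on $\gamma$.

4) $\Rightarrow$ 1). Apply Lemma \ref{N} with $M=\Lambda$. Since the operations of $\widehat M$ are additive and $N$ is a subalgebra, the identifications $(c,\gamma)\sim(c,\gamma+\nu)$, for $\nu\in N_c$, form a congruence on $Y'\times_Y\widehat M$. The quotient $A$ is an object of $\Pt_Y\VV$, with section $u\mapsto(u,0)$. The group $\widehat M$ acts on $A$ by translation of the second component. This action is pointed because $N_u=\widehat M_u$. So it is trivial, which forces $N_w=\Lambda$. Hence $1\in\mathfrak I\Lambda=\mathfrak I$, and Lemma \ref{ideal} concludes.
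\endproof

\begin{cor}
Every weakly Mal'tsev variety satisfies a non-trivial congruence identity and has a difference term.
\end{cor}
\proof
The first claim follows from Example \ref{examples}.1 and Theorem \ref{main2}. For the second, a pointed action agrees with the projection on both axes, and so it is trivial.
\endproof

\begin{exm}
\textbf{1)} Monoids, semi-rings and quandles, the varietal examples of \cite{B}, have no Taylor term. By Theorem \ref{main1}, the restriction to a class $\Sigma$ cannot be dropped for them.\\
\textbf{2)} A commutative idempotent binary term is a Taylor term. So internal category structures and connectors are unique for semilattices, for convex spaces and for additively idempotent semi-rings.\\
\textbf{3)} For semilattices $\Lambda=0$, so they have a difference term. They nevertheless fail the conditions of Theorem \ref{main2}.\\
\textbf{4)} Commutative idempotent magmas have a Taylor term but no difference term. Indeed, give $\mathbb Q$ the operation $(x+y)/2$ and adjoin an absorbing element $\infty$. Translation is a non-trivial action of $\mathbb Q$ on $\mathbb Q\cup\{\infty\}$ which fixes $\infty$.
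\end{exm}

\section{Centralizers and the commutator}

\subsection{Existence of centralizers}

A \emph{cartesian equivalence relation} on a split epimorphism $(f,s):X\rightleftarrows Y$ is a pair of congruences $R$ on $Y$ and $\bar R$ on $X$, preserved by $f$ and $s$, with the following lifting property: for $yRy'$ and $x\in X_y$ there is exactly one $x'\in X_{y'}$ such that $x\bar Rx'$. We call $x\mapsto x'$ the \emph{transport}. It is a bijection $X_y\to X_{y'}$ which sends $s(y)$ to $s(y')$. The existence of a largest such relation is the property called action distinctiveness in \cite{B}.

We say that a congruence $S$ \emph{has a centralizer} when there is a connector on some pair $(Z,S)$ which extends every connector on every pair $(R,S)$. In a Taylor variety, Theorem \ref{conn} reduces this to the usual requirement that there be a largest $Z$ for which $(Z,S)$ has a connector.

\begin{thm}\label{main4}
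For a variety $\VV$, the following are equivalent:\\
1) $\VV$ has a difference term;\\
2) every split epimorphism has a largest cartesian equivalence relation;\\
3) every congruence has a centralizer.
\end{thm}
\proof
1) $\Rightarrow$ 2). We show that the join $(R,\bar R)$ of any family $(R_i,\bar R_i)$ of cartesian equivalence relations on $(f,s)$ is cartesian. It is preserved by $f$ and $s$. Liftings exist, by successive transports along a path $y_0R_{i_1}y_1\cdots R_{i_k}y_k$. They are unique provided that, for each $y$, the group $G$ of transports along the closed paths at $y$ is trivial.

Let $t$ be an $n$-ary idempotent term and $g_1,\dots,g_n\in G$. After inserting constant steps, we may represent the $g_j$ by closed paths with the same sequence of indices $i_1,\dots,i_k$. Applying $t$ to these paths, vertex by vertex, gives a closed path at $y$. Since the $\bar R_i$ are congruences, its transport $g$ satisfies
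$$g\bigl(t(a_1,\dots,a_n)\bigr)=t(g_1a_1,\dots,g_na_n)\qquad\text{for all } a_j\in X_y.$$
Taking all the $a_j$ equal shows that $g=t(g_1,\dots,g_n)$, computed pointwise. So $G$ is a subalgebra of a power of $X_y$ in $\Vo$. The displayed formula says that the action $G\times X_y\to X_y$ is a homomorphism, and it follows that the multiplication of $G$ is one too. Thus $G$ is a group in $\Vo$. It is abelian, by Theorem \ref{main1} applied to $\Vo$. By Lemma \ref{weak} the difference term satisfies $d(g,1,1)=g$ on $G$. Each $g\in G$ fixes $o=s(y)$, whence
$$g(a)=d(g,1,1)\bigl(d(o,o,a)\bigr)=d(g(o),o,a)=d(o,o,a)=a.$$

1) $\Rightarrow$ 3). Consider the split epimorphism $S\rightleftarrows X$ given by the first projection and the diagonal. Its fibre over $y$ is the $S$-class of $y$. A connector $p$ on $(R,S)$ defines a cartesian equivalence relation on it above $R$, whose transport from $y$ to $x$ is $z\mapsto p(x,y,z)$. We have just seen that the join of all these relations is cartesian. Let $Z$ be its component on $X$. Its transport is a homomorphism $p:Z\times_XS\to X$ which extends all the given connectors. It satisfies the two Mal'tsev identities and $x\,S\,p(x,y,z)$. It also satisfies $p(x,y,z)\,Z\,z$, since this holds at each step of a path. So it is a preconnector, and a connector by Theorem \ref{conn}.

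For the converses we check condition 4) of Theorem \ref{main3}. Let $\alpha:G\times_YA\to A$ be a pointed action, and put $X=G\times_YA$. Let $S$ be the kernel relation of the projection $X\to G$, let $R_1$ be that of the projection $X\to A$, and let $R_2=R[\alpha]$. Fix $\gamma\in G_y$ and $a\in A_y$, and put $o=s(y)$.

2) $\Rightarrow$ 1). The projection $X\to G$ is split by the base points of $A$. Both $R_1$ and $R_2$ are cartesian on it, above the kernel relation of $G\to Y$. We have $(1,a)\,R_1\,(\gamma,a)\,R_2\,(1,\gamma a)$. If one cartesian relation contains both, uniqueness of liftings gives $a=\gamma a$.

3) $\Rightarrow$ 1). The projection to $G$, together with either of the two maps to $A$, presents $X$ as the pullback of $G\to Y\leftarrow A$. So each pair $(R_i,S)$ has a connector $p_i$, where $p_i(x,x',x'')$ is the unique element $S$-related to $x$ and $R_i$-related to $x''$. Both are defined on the triple $\bigl((1,o),(\gamma,o),(\gamma,a)\bigr)$, where they take the values $(1,a)$ and $(1,\gamma a)$. A common extension forces $a=\gamma a$.
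\endproof

\subsection{Connectors and the term condition}

In a congruence modular variety, connectors, and with them internal groupoids, can be recognized by permutability and the commutator \cite{JP}. We end by finding the exact range of this criterion. One direction is a short consequence of a theorem of Kearnes, Szendrei and Willard \cite{KSW}, which extends earlier work of Kiss.

\smallskip
\noindent\textbf{(KSW)} \emph{A variety with a difference term has a term $q$, satisfying $q(x,x,y,y)=y$ and $q(x,y,x,y)=x$, with the following property. Whenever $[R,S]=0$, the restriction of $q$ to the algebra of quadruples $(a,b,c,d)$ with $aRb$, $cRd$, $aSc$, $bSd$ is a homomorphism which does not depend on $c$.}

\begin{thm}\label{main5}
A variety has a difference term if and only if every pair $(R,S)$ of permuting congruences with $[R,S]=[S,R]=0$ has a connector.
\end{thm}
\proof
Suppose there is a difference term. Given $xRySz$, permutability provides $c$ with $xScRz$; put $p(x,y,z)=q(x,y,c,z)$. By (KSW) this is well defined, and it is a homomorphism. The two identities of $q$ make it a preconnector, and Theorem \ref{conn} makes it a connector.

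Conversely, assume the criterion. Let $M$ be a $\Lambda$-module, and let $N\subset Y'\times_Y\widehat M$ be as in Lemma \ref{N}. Let $R\subset S$ be the kernel relations of $N\to Y'$ and $N\to Y$. They permute, being comparable. On a product of $S$-classes, the second component of a term is a fixed additive function of the second components of its arguments, while the first components are constant on $R$-classes. This gives $[R,S]=[S,R]=0$. So $(R,S)$ has a connector $p$.

The map $x\mapsto p\bigl(x,(z,0),(w,0)\bigr)$ is then a bijection from the $R$-class $N_z=M$ to the $R$-class $N_w\subset\mathfrak IM$. If $\VV$ had no Taylor term, we could take $M=\mathbb Z/2$ with projections as operations. Then $\mathfrak IM=0$, a contradiction. So $\VV$ has a Taylor term.

Now take $M=\Lambda$. On $Y'\times_Y\widehat M$, the kernel relations of the maps to $Y'$ and to $Y$ have the connector
$$\bigl((c,\alpha),(c,\beta),(c',\gamma)\bigr)\mapsto(c',\alpha-\beta+\gamma).$$
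By Theorem \ref{conn}, the inclusion of $N$ preserves connectors. Hence $(w,1)=p\bigl((z,1),(z,0),(w,0)\bigr)$ lies in $N$. So $1\in\mathfrak I$, and $\VV$ has a difference term.
\endproof

\noindent Keywords: Mal'tsev category, fibration of points, internal category, connector, centralizer, Taylor term, congruence identity, difference term.

\smallskip

\noindent Mathematics Subject Classification: 18E13, 18D40, 08B05, 08B10.

\end{document}
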